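\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pay}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Pandora Box Problem with Multi-Stage Nonobligatory Inspection:\\ Hardness and Optimal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pandora's problem with nonobligatory inspection is $\NP$-hard and has a polynomial-time approximation scheme (Fu, Li and Liu; Beyhaghi and Cai). Both facts concern boxes whose value is revealed by one inspection. We study boxes that are inspected in stages. If every stage is obligatory, an index policy is optimal. We show that the problem becomes hard to approximate once the last stage may be skipped.

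With two stages per box, it is $\NP$-hard to approximate the optimal payoff within a factor $0.998$. The approximation scheme therefore does not survive a second inspection. With six stages, or three under the Unique Games Conjecture, it is $\NP$-hard to beat the Hill--Kertz constant $\Gamma\approx0.7454$ by any fixed amount. This bound is tight: the recent sharp prophet inequality for order selection gives a polynomial-time $\Gamma$-approximation for any number of stages. Our main tool is a reduction in which independent boxes, selling only fairly priced lotteries, enforce pairwise constraints on one another's inspections.
\end{abstract}

\section{Introduction}

In the search model of Weitzman \cite{Wei79}, an agent pays to learn the values of independent boxes and finally keeps one box. An index computed separately for each box tells her what to do. The same is true when a value is learned through a sequence of costly tests, as long as a box can be kept only after it has been through all of its tests \cite{Git79,DTW03,KWW16,GJSS19}.

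Often a test can be waived. An employer who has screened a candidate may make an offer without a final interview, and an investor who has read a company's accounts may forgo the audit. For boxes with a single test this is \emph{Pandora's problem with nonobligatory inspection} (PNOI) \cite{GMS08,Dov18,BK19}. Fu, Li and Liu \cite{FLL23} proved that PNOI is $\NP$-hard. They, and independently Beyhaghi and Cai \cite{BC23}, also gave a polynomial-time approximation scheme (PTAS). With one test, then, the option to skip it costs exact tractability and nothing more.

The version with several tests is at least as old. It appears, with discounting, in Glazebrook's stoppable bandits \cite{Gla79}, and it is the setting of sequential sampling among alternatives \cite{CF12,KV19}. General results on costly information give approximation ratios $1/2$ \cite{BLW25} and $1-1/e$ \cite{CCD25} for it. We know of no earlier hardness of approximation. It was thus open whether the PTAS extends to two tests, and what the best ratio is in general.

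We answer both questions. Let $\Gamma=0.74544\ldots$ be the constant of the i.i.d.\ prophet inequality \cite{HK82,Ker86}. The best ratio attainable in polynomial time is as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Stages per box & Best ratio & Reference\\
\midrule
one, optional & $1-\eps$ for every $\eps>0$ & \cite{FLL23,BC23}\\
two & at most $0.998$, unless $\mathsf P=\NP$ & Theorem~\ref{thm:two}\\
three or more & exactly $\Gamma$, assuming UGC and $\mathsf P\ne\NP$ & Theorems~\ref{thm:tight}, \ref{thm:alg}\\
six or more & exactly $\Gamma$, unless $\mathsf P=\NP$ & Theorems~\ref{thm:tight}, \ref{thm:alg}\\
\bottomrule
\end{tabular}
\end{center}

In our hard instances all values are nonnegative, one box is selected, and there is no constraint on the order of inspections. Each box has a fixed sequence of tests, of which only the last is ever optional. If values may be negative, the same bounds hold with every test optional (Corollary~\ref{cor:signed}).

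\paragraph{Hardness of Approximation.}
The obstacle to a gap reduction is that boxes are independent and interact only through the maximum of their values. It is not clear where a graph could be encoded. We encode it in very rare, very large prizes.

Consider a lottery that pays $y$ with probability $\pi$ and is sold at its fair price $\pi y$. Suppose box~1 has bought such a lottery but has not yet drawn it, and an inspection of box~2 buys and draws another copy. Only one prize can be collected. The overlap therefore costs the agent $\pi^2y$ in expectation, while playing the two lotteries one after the other costs nothing. We can give $\pi^2y$ any value and still make $\pi$ negligible. Lotteries at widely separated scales barely interact, so each scale imposes its own rule: \emph{do not inspect this box in this state while that box is in that state}. Lemma~\ref{lem:sim} makes this precise. An agent who pays for a lottery and leaves it undrawn loses its price, so an optional last test gives her a real reason to hold one: drawing it forfeits the chance to take the box untested.

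For the tight bound, each vertex of a graph becomes a box that moves along a short path and then reveals an offer. One family of rules forbids starting a new box while an offer is held. Another forbids adjacent vertices from sharing a position on the path. If the graph is almost colorable with as many colors as there are positions, the agent can start nearly all boxes before seeing an offer. She then compares all offers and does as well as a prophet. If the graph has no large independent set, few boxes can be under way at once, and she is essentially a gambler who must take or leave each offer. The gap between the two is $\Gamma$.

Two stages leave no room for this construction. There we use two auxiliary boxes which make it profitable to have many boxes half inspected at one particular moment.

\paragraph{A Matching Algorithm.}
The positive side is a short consequence of known results. Whittle's bound \cite{Whi80,BS13,CCHS24} replaces each box by a random variable whose expected maximum bounds the optimum. A stopping rule for these variables can be executed on the boxes; reductions of this type to prophet inequalities are due to \cite{BLW25,CCD25}. Peng and Tang \cite{PT26}, Singhal \cite{Sin26} and Li \cite{Li26} recently proved that a gambler who chooses the order attains $\Gamma$, and Li gave a polynomial-time algorithm. Our contribution is the lower bound showing that this algorithm cannot be improved.

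\subsection{Additional Related Works}

Our boxes are a special case of the Markov decision processes in \cite{CCHS24,BLW25,CCD25}, with no choice of action other than to continue or to take the box. The lower bounds therefore apply to those models as well. For boxes with one inspection, the PTAS has been extended to the selection of several boxes \cite{Multi26}. The accounting in our reduction, which moves inspection costs to the end of the search, is in the spirit of Kleinberg, Waggoner and Weyl \cite{KWW16}. Other hardness results for Bayesian online selection concern optimal ordering \cite{ASZ20} and online matching \cite{PPSW21}.

\section{Preliminaries}\label{sec:prelim}

A \emph{box} is a finite rooted tree with transition probabilities on its edges. Each leaf has a nonnegative value and each internal node $s$ has a cost $c(s)\ge0$. A box starts at its root. \emph{Inspecting} it at $s$ costs $c(s)$ and moves it to a random child, independently of everything else. The number of \emph{stages} is the depth of the tree.

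Some internal nodes are marked \emph{optional} and the others are \emph{obligatory}. A box may be \emph{taken} at a leaf or at an optional node $s$. It then pays $r(s)$, the expected value of the leaf that would be reached from $s$. A policy inspects boxes adaptively and ends by taking one box or none. Its payoff is the amount received minus the costs paid. We write $\pay(\A)$ for the expected payoff of a policy $\A$ and $\OPT$ for the maximum. All data are rationals written in binary. We call this problem \emph{multi-stage PNOI}. Trees of depth one with optional roots give PNOI.

\paragraph{Prophet Inequalities.}
The Hill--Kertz constant is $\Gamma=1/(1+\beta)$, where $\beta>0$ solves $\int_0^1 dx/(\beta+x-x\ln x)=1$. For a nonnegative random variable $X$, put $V_0(X)=0$ and $V_m(X)=\E\max\{X,V_{m-1}(X)\}$. This is the optimal stopping value for $m$ independent copies of $X$. Let $\Pi_m(X)$ be the expected maximum of $m$ copies.

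\begin{thm}[\cite{HK82,Ker86}; see also {\cite[Theorem 1]{Li26}}]\label{thm:HK}
The infimum of $V_m(X)/\Pi_m(X)$ over all $m\ge1$ and all finitely supported $X\ge0$ with $\E X>0$ is $\Gamma$.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{Li26}}]\label{thm:Li}
Given explicitly listed rational distributions of independent $W_1,\dots,W_n\ge0$, one can compute in deterministic polynomial time an order and thresholds whose stopping rule earns at least $(\Gamma+\frac1{800n})\,\E\max_iW_i$.
\end{thm}

\paragraph{Two Hard Graph Problems.}
The first is a consequence of the 2-to-2 games theorem, through the reduction of Dinur, Mossel and Regev \cite{DMR09}.

\begin{thm}[Khot, Minzer and Safra \cite{KMS23}]\label{thm:KMS}
For every $\eta>0$, it is $\NP$-hard to distinguish $n$-vertex graphs that have four disjoint independent sets, each of size at least $(\frac14-\eta)n$, from those in which every independent set has size at most $\eta n$.
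\end{thm}

A vertex set in a digraph is \emph{acyclic} if it induces no directed cycle. UGC denotes the Unique Games Conjecture \cite{Kho02}.

\begin{thm}[Svensson \cite{Sve13}]\label{thm:Sve}
Assume UGC. For every $\eta>0$, it is $\NP$-hard to distinguish $n$-vertex digraphs that have an acyclic set of size at least $(1-\eta)n$ from those in which every acyclic set has size at most $\eta n$.
\end{thm}

We may assume the digraphs have no loops. Indeed, an instance of the first kind has at most $\eta n$ vertices with loops, and these can be deleted.

\section{Hardness of Multi-Stage PNOI}\label{sec:hard}

\begin{thm}\label{thm:two}
For boxes with at most two stages, it is $\NP$-hard to approximate $\OPT$ within a factor $0.998$.
\end{thm}

\begin{thm}\label{thm:tight}
For every $\eps>0$ and boxes with at most six stages, it is $\NP$-hard to approximate $\OPT$ within a factor $\Gamma+\eps$. Assuming UGC, the same holds for three stages.
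\end{thm}

In both theorems, all children of every optional node are leaves. Section~\ref{sec:games} introduces an intermediate problem with explicit constraints, and Section~\ref{sec:sim} removes the constraints. Sections~\ref{sec:two} and~\ref{sec:tight} prove the two theorems. Section~\ref{sec:cor} extends them from the value $\OPT$ to policies.

\subsection{Conflict Games}\label{sec:games}

\begin{definition}\label{def:game}
A \emph{conflict game} consists of trees with transition probabilities and costs, as in Section~\ref{sec:prelim}, together with the following data.
\begin{enumerate}
\item Some non-root internal nodes are \emph{offers}. An offer has cost $0$ and a single child, which is a leaf of value $0$. Inspecting an offer is called \emph{discarding} it.
\item Every leaf and every offer $s$ has a value $v(s)\in[0,1]$. A box may be taken exactly at these nodes, and it pays $v(s)$.
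\item There is a list of \emph{conflicts} $(s_j,u_j,M_j)$, $j=1,\dots,J$. Here $s_j$ is a non-root internal node, $u_j$ is an internal node of another box and is not an offer, and $M_j>0$. Inspecting $u_j$ while a box is at $s_j$ incurs the \emph{penalty} $M_j$.
\end{enumerate}
We require that every offer is $s_j$ for some $j$. We also require the list to be \emph{ordered}: if $u_k$ equals $s_j$, or if $u_k$ or $s_k$ is a proper descendant of $s_j$, then $k>j$.
\end{definition}

A policy $\sigma$ for the game earns the value taken minus costs and penalties. We denote the expectation by $\pay_1(\sigma)$. We write $\pay_{1/2}(\sigma)$ for the expectation when all penalties are halved. A policy is \emph{tidy} if, when it ends, no box except the one taken is at any of the nodes $s_j$.

\begin{lemma}[Simulation]\label{lem:sim}
Given a conflict game $\G$ and $\delta\in(0,1)$, one can construct in polynomial time an instance $I$ of multi-stage PNOI with the same number of stages, whose optional nodes are the offers of $\G$, such that:
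\begin{enumerate}
\item[(a)] every policy $\A$ for $I$ yields a policy $\A^0$ for $\G$ with $\pay(\A)\le\pay_{1/2}(\A^0)+\delta$, and $\A^0$ runs in polynomial time if $\A$ does;
\item[(b)] $\OPT(I)\ge\pay_1(\sigma)-\delta$ for every tidy policy $\sigma$ for $\G$.
\end{enumerate}
\end{lemma}

\subsection{Simulating Conflicts by Lotteries}\label{sec:sim}

\paragraph{The Construction.}
Assume $J\ge1$, since otherwise there is nothing to prove. Let $m$ and $M$ be the smallest and largest penalties, and let $B$ be $1+JM$ plus the sum of all costs in $\G$. Set
\[
\rho=\Big\lceil \frac2m+\frac{10J^3M+2JB}{\delta}\Big\rceil,\qquad \pi_j=\rho^{-j},\qquad y_j=M_j\rho^{2j}.
\]
These numbers have polynomially many bits. They satisfy
\begin{equation}\label{eq:scales}
\pi_j^2y_j=M_j,\qquad\qquad \pi_j\pi_k\min\{y_j,y_k\}\le M/\rho\quad\text{for }j\ne k .
\end{equation}

Conflict $j$ creates two \emph{lotteries} with index $j$: a \emph{ticket} attached to $s_j$ and a \emph{probe} attached to $u_j$. When a node is inspected in $I$, each lottery attached to it wins with probability $\pi_j$, where $j$ is its index, and these events are mutually exclusive. A winning lottery moves the box to a new \emph{prize} leaf of value $y_j$. If no lottery wins, the box makes its transition from $\G$. The original leaves keep their values. Each of the $2J$ lotteries is drawn at most once, so under any policy
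\begin{equation}\label{eq:rare}
\Prb[\text{some prize is won}]\le 2J/\rho .
\end{equation}

It remains to set the costs. For an original node $s$, let $g(s)=\sum_{j:\,s_j=s}\pi_jy_j$ be the fair price of its tickets. For a prize leaf $s$, let $g(s)$ be its prize and put $v(s)=0$. Define
\[
h(s)=g(s)-v(s)\ \text{ if $s$ is an offer},\qquad h(s)=g(s)\ \text{ otherwise}.
\]
An offer carries a ticket, so $g(s)\ge m\rho\ge2$ at offers. Hence $g/2\le h\le g$ at every node. The cost of inspecting $u$ in $I$ is
\[
c'(u)=c(u)+\E[h(u')]-h(u),
\]
where $u'$ is the random child of $u$ in $I$. The prize leaves below $u$ alone contribute at least $g(u)\ge h(u)$ to $\E[h(u')]$, so $c'(u)\ge0$.

We couple runs in $I$ and in $\G$ by using the same original transitions and drawing the lotteries independently of them.

\begin{claim}\label{clm:account}
For a run in $I$, let $v$ be $v(s)$ for the node $s$ taken, or $0$ if nothing is taken. Let $C$ be the total of the original costs $c(u)$ of its inspections. Let $H$ be the sum of $h$ over the final nodes of all boxes not taken. Then $\pay(\A)=\E[v-C-H]$ for every policy $\A$.
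\end{claim}

\begin{proof}
Roots have $h=0$, and a run has boundedly many steps. By the definition of $c'$, the expected total cost is therefore $\E[C]$ plus the expected sum of $h$ over all final nodes. It suffices to check that $r(s)=v(s)+h(s)$ wherever a box can be taken. This is immediate at leaves. An offer has no probe and its original child has value $0$, so there $r(s)=g(s)=v(s)+h(s)$.
\end{proof}

The next claim says that no policy can escape the penalties.

\begin{claim}\label{clm:penalty}
For a run in $I$, let $D$ be the sum of $M_j$ over all $j$ such that $u_j$ is inspected while a box is at $s_j$. Then $\E[H]\ge\frac12\E[D]$ for every policy.
\end{claim}

\begin{proof}
Associate a random variable $X_s$ with each node $s$. At a prize leaf it is the prize. At an original node it equals $y_j$ with probability $\pi_j$ for each ticket $j$ attached to $s$, and is $0$ otherwise. Thus $\E X_s=g(s)$. When the boxes are at nodes $x_1,\dots,x_n$, define the number
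\[
U=\sum_i g(x_i)-\E\max_iX_{x_i},
\]
with the $X_{x_i}$ independent. Initially $U=0$.

Suppose a box moves from $u$ to a random child $u'$. Let $T$ be the maximum of the variables of the other boxes, and write $X_{u'}=X+N$ as follows. If a ticket of $u$ wins, let $X$ be its prize and $N=0$. Otherwise let $X=0$ and $N=X_{u'}$. Then $X$ is distributed as $X_u$, and
\[
\max\{X+N,T\}-\max\{X,T\}=(N-T)_+ .
\]
The expected increase of $U$ is therefore $\E N-\E(N-T)_+=\E\min\{N,T\}$.

Consider each $j$ such that $u_j=u$ and a box is at $s_j$. Probe $j$ wins with probability $\pi_j$, and then $N=y_j$. Independently, $T\ge y_j$ with probability at least $\pi_j$. Different probes win on disjoint events, so $\E\min\{N,T\}\ge\sum_j\pi_j^2y_j=\sum_jM_j$, with the sums taken over these $j$. Adding over the steps gives $\E[U_{\rm end}]\ge\E[D]$.

Finally, $\E\max_iX_{x_i}$ is at least $g(x_i)$ for each $i$, and in particular for the box taken. So $U_{\rm end}$ is at most the sum of $g$ over the boxes not taken, which is at most $2H$.
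\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}(a)]
Let $\A^0$ run $\A$ and tell it that no lottery ever wins. The two claims give $\pay(\A)\le\E[v-C-D/2]$. If no prize is won, $v-C-D/2$ equals the payoff of $\A^0$ with halved penalties. Otherwise it exceeds that payoff by at most $B$. By \eqref{eq:rare}, the total error is at most $2JB/\rho\le\delta$.
\end{proof}

For part (b) we must be careful after a prize is won. Tickets of larger index are still valuable and have to be drawn. On the way to drawing them, the agent must not pay for a second copy of the prize she already has. The ordering of the conflicts guarantees this.

\begin{proof}[Proof of Lemma~\ref{lem:sim}(b)]
Follow $\sigma$ as long as no prize has been won. If the first prize has index $j$, start a \emph{clean-up}: while some box is at a node $s_k$ with $k>j$, inspect it. Then take the largest prize.

We use Claim~\ref{clm:account}. By \eqref{eq:rare}, $\E[v-C]$ is at least the expected payoff of $\sigma$ without penalties, minus $2JB/\rho$. If no prize is won, then $H=0$ because $\sigma$ is tidy. It remains to bound $H$ after a clean-up.

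Fix the lottery that wins first, and let $j$ be its index. This event has probability at most $\pi_j$. At the end, $H$ is at most the sum of two quantities. The first is the fair price of the tickets at the final nodes, all of which have index at most $j$. The second is the total of the prizes not taken, which is at most the sum, over all pairs of prizes won, of the smaller prize in the pair.

Consider first the other lottery with index $j$. Every node inspected in the clean-up is some $s_k$ with $k>j$. Since the list is ordered, this node is not $u_j$, and $s_j$ is not one of its children. So the other lottery with index $j$ can contribute only if the first prize came from the probe at $u_j$ while a box was already at $s_j$. In that case ticket $j$ is either left undrawn, contributing $\pi_jy_j$, or drawn, in which case its pair with the first prize contributes $\pi_jy_j$ in expectation. The case arises with probability at most $\pi_j\Prb[\sigma\text{ incurs penalty }j]$. By \eqref{eq:scales}, these contributions sum over $j$ to at most the expected penalty of $\sigma$.

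There are three other contributions to $\E[H]$ from the fixed first lottery. Each bound below includes the factor $\pi_j$.
\begin{itemize}
\item Undrawn tickets of index less than $j$ contribute at most $\pi_j\cdot JM\rho^{j-1}=JM/\rho$.
\item Pairs formed by the first prize and a prize of another index contribute at most $2JM/\rho$, by \eqref{eq:scales}.
\item There are at most $2J^2$ pairs of lotteries in the clean-up. A pair with indices $k,l$ wins with conditional probability at most $\pi_k\pi_l$, and $\pi_k\pi_l\min\{y_k,y_l\}\le M$. These pairs contribute at most $2J^2M/\rho$.
\end{itemize}
The three bounds add up to at most $5J^2M/\rho$, and there are $2J$ choices for the first lottery. The payoff is therefore at least $\pay_1(\sigma)-(2JB+10J^3M)/\rho\ge\pay_1(\sigma)-\delta$.
\end{proof}

\subsection{Two Stages}\label{sec:two}

\paragraph{The Reduction.}
Given a graph on $n$ vertices, put $\gamma=1/(4n)$. The game has the following boxes. Costs not mentioned are zero.
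\begin{itemize}
\item Box $P$ moves from its root to a leaf of value $1$ or to an offer $p$ of value $\frac12$, each with probability $\frac12$.
\item Box $Q$ moves from its root to an offer $q$ of value $\frac12$ with probability $\frac34$, and otherwise to a leaf of value $0$.
\item Each vertex $i$ has a box whose root $a_i$ has cost $\gamma/4$ and a single child $w_i$. From $w_i$ the box \emph{succeeds} with probability $\gamma$, reaching a leaf of value $1$. Otherwise it reaches a leaf of value $0$.
\end{itemize}
We say that box $i$ is \emph{started} when $a_i$ is inspected, \emph{waits} while at $w_i$, and is \emph{finished} when $w_i$ is inspected. All penalties equal $\gamma/2$. The pairs $(s_j,u_j)$ are listed in three groups, in this order:
\begin{enumerate}
\item $(w_i,a_{i'})$ for every ordered pair of adjacent vertices $i,i'$;
\item $(p,w_i)$ for every $i$;
\item $(q,a_i)$ for every $i$.
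\end{enumerate}
The list is ordered, because the only requirement is that the second group follow the first. Every tree has depth two.

\paragraph{Intuition.}
A vertex box is worth its cost only after the agent has learned that $P$ does not contain $1$. From then on she wants to hold one of the offers at all times. She cannot finish a vertex box for free while holding $p$, and cannot start one for free while holding $q$. So she profits only from boxes that are waiting at the moment she exchanges $p$ for $q$, and these form an independent set.

\begin{lemma}\label{lem:two-yes}
If the graph has an independent set of size at least $n/5$, some tidy policy has $\pay_1(\sigma)\ge\frac34+\frac9{3200}$.
\end{lemma}

\begin{proof}
Let the independent set have size $k$, and put $x=k\gamma\in[\frac1{20},\frac14]$. Inspect $P$, and take it if it shows $1$. Otherwise start the $k$ boxes and inspect $Q$. If $q$ appears, discard $p$. Now finish the $k$ boxes. If one succeeds, discard the offer held and take the successful box. If none does, take the offer.

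This policy is tidy. It pays penalties only when $q$ fails to appear, and then they total $x/2$. Some box succeeds with probability at least $x-x^2/2$. Hence
\[
\pay_1(\sigma)\ge\frac12+\frac12\Big(\frac12+\frac{x-x^2/2}{2}-\frac x4-\frac x8\Big)=\frac34+\frac x{16}-\frac{x^2}8 .
\]
The right side increases on $[\frac1{20},\frac14]$ and equals $\frac34+\frac9{3200}$ at $x=\frac1{20}$.
\end{proof}

\begin{lemma}\label{lem:two-no}
If the graph has independence number $\alpha$, every policy has $\pay_{1/2}(\sigma)\le\frac34+\gamma\alpha/8$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ stops and takes the box as soon as a vertex box succeeds. Draw all transitions in advance. Let $R$ be the event that the transition of $P$ leads to $p$. Let $Z\subseteq R$ be the event that, in addition, the policy receives value $0$. If $S$ is the number of successes, the value received is at most
\[
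1-\one_R+\one_R\cdot\tfrac12(1+S)-\tfrac12\one_Z .
\]
The outcome of a vertex box is independent of $R$ and of the decision to finish that box. So $\E[S\one_R]=\gamma\sum_i\Prb[R,\ i\text{ is finished}]$.

Credit box $i$ with $\gamma/2$ if $R$ occurs and $i$ is finished. Charge it its cost and the halved penalties caused by inspecting $a_i$ or $w_i$. Let $b_i$ be the resulting balance. Then
\[
\pay_{1/2}(\sigma)\le\tfrac34+\sum_i\E[b_i]-\tfrac12\Prb[Z].
\]

Call box $i$ \emph{early} if it is started while $P$ is at its root. Given that $i$ is early, $R$ has probability $\frac12$, so the expected credit does not exceed the cost $\gamma/4$. Thus $\E[b_i\one_{\{i\text{ early}\}}]\le0$.

Call box $i$ \emph{clean} if $R$ occurs and the box is not early, is finished, and causes no penalty. A clean box has $b_i=\gamma/4$. Any other box that is not early has $b_i\le0$, because a halved penalty is $\gamma/4$.

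Call a moment \emph{bare} if $p$ has been discarded and $Q$ is not at $q$. Consider a run with no bare moment. When a clean box is started, $P$ has left its root and $Q$ is not at $q$, so $P$ is at $p$. When the box is finished, $P$ is no longer at $p$. Hence all clean boxes are waiting at the moment $p$ is discarded. Of any two of them, the later was started without penalty while the earlier was waiting. So the clean boxes form an independent set. If $\theta$ is the probability that a bare moment occurs, we obtain
\[
\sum_i\E[b_i]\le\frac\gamma4\Big(\frac\alpha2+n\theta\Big)=\frac{\gamma\alpha}8+\frac\theta{16}.
\]

At the first bare moment no vertex box has succeeded, and $Q$ is at its root or at a leaf of value $0$. With conditional probability at least $\frac14$, box $Q$ cannot reach $q$ any more. Independently, with probability at least $1-n\gamma=\frac34$, no unfinished vertex box can succeed. If both happen then $Z$ occurs. Therefore $\frac12\Prb[Z]\ge\frac3{32}\theta\ge\theta/16$, which proves the lemma.
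\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Theorem~\ref{thm:KMS} with $\eta=1/100$ and Lemma~\ref{lem:sim} with $\delta=1/3200$. In the first case of Theorem~\ref{thm:KMS}, Lemma~\ref{lem:two-yes} gives $\OPT\ge2408/3200$. In the second case $\gamma\alpha/8\le1/3200$, and Lemma~\ref{lem:two-no} gives $\OPT\le2402/3200$. Finally, $2402/2408<0.998$.
\end{proof}

\subsection{Reaching the Hill--Kertz Constant}\label{sec:tight}

Consider the following problem $\mathrm{Gap}(L,\eta)$ on loopless digraphs with $n$ vertices.
\begin{description}
\item[\textsc{Yes}:] there are disjoint acyclic sets $C_1,\dots,C_L$ containing at least $(1-\eta)n$ vertices in total.
\item[\textsc{No}:] every acyclic set has at most $\eta n$ vertices.
\end{description}
Replacing each edge of a graph by two opposite arcs makes the acyclic sets exactly the independent sets. So $\mathrm{Gap}(4,\eta)$ is $\NP$-hard for every $\eta>0$, by Theorem~\ref{thm:KMS}. Under UGC so is $\mathrm{Gap}(1,\eta)$, by Theorem~\ref{thm:Sve}. We reduce $\mathrm{Gap}(L,\eta)$ to instances with $L+2$ stages.

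We need a worst case for the gambler in which each variable is rarely positive. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:rare}
For every $\eps>0$ there are rationals $1\ge v_1>\dots>v_K>0$ and $\lambda_1,\dots,\lambda_K>0$, a number $\mu>0$ and an integer $n_0$ with the following property. Let $n$ be a sufficiently large multiple of $n_0$. Let $X$ equal $v_k$ with probability $\lambda_k/n$ for each $k$, and $0$ otherwise. Then $V_n(X)\le(\Gamma+\eps)\Pi_n(X)$ and $\Pi_n(X)\ge\mu$.
\end{lemma}

Fix these parameters and put $\Lambda=\sum_k\lambda_k$. Taking disjoint copies of the digraph preserves both cases of $\mathrm{Gap}(L,\eta)$, so we may assume that Lemma~\ref{lem:rare} applies to $n$. We omit $X$ from $V_m$ and $\Pi_m$.

\paragraph{The Reduction.}
Vertex $i$ has a box that begins with a deterministic path $x_{i,0},x_{i,1},\dots,x_{i,L}$, whose root is $x_{i,0}$. Inspecting $x_{i,L}$ draws a copy of $X$. If the result is $v_k$, the box moves to an offer of value $v_k$. If it is $0$, the box moves to a leaf of value $0$. All costs are zero and all penalties are $2$. The pairs $(s_j,u_j)$ are:
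\begin{enumerate}
\item $(x_{i,t},x_{i',t-1})$ for every arc $i\to i'$ and every $1\le t\le L$, listed by increasing $t$;
\item after these, $(o,x_{i',0})$ for every offer $o$ and every box $i'$ not containing $o$.
\end{enumerate}
To see that the list is ordered, take a conflict with $s_j=x_{i,t}$. A conflict whose $u_k$ is at or below $x_{i,t}$, or whose $s_k$ is strictly below it, has a larger parameter $t$ or belongs to the second group. Below an offer there is only a leaf. The trees have depth $L+2$.

A box at $x_{i,t}$ is at \emph{position} $t$. It is \emph{fresh} if $t=0$ and \emph{open} if $1\le t\le L$.

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, some tidy policy has $\pay_1(\sigma)\ge(1-\eta)\Pi_n$.
\end{lemma}

\begin{proof}
Order each $C_c$ so that no arc leads from an earlier vertex to a later one. If position $t$ is empty and all of $C_c$ is at position $t-1$, we can move $C_c$ to position $t$ in this order with no conflict of the first kind.

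For $c=L,L-1,\dots,1$, move $C_c$ in this way from position $0$ to position $c$. Then, again for $c=L,L-1,\dots,1$, move $C_c$ on to position $L$ and draw its values, keeping all offers. Finally take the best offer, if there is one, after discarding the others.

Every class moves only into empty positions, and no fresh box is inspected after the first offer appears. So there is no penalty, and the policy is tidy. It earns the maximum of at least $(1-\eta)n$ copies of $X$. By symmetry, the expectation of this maximum is at least $(1-\eta)\Pi_n$.
\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every policy has $\pay_{1/2}(\sigma)\le(1+L\eta\Lambda)V_n$.
\end{lemma}

\begin{proof}
A halved penalty is $1$, which is at least every value. We may therefore assume that $\sigma$ quits rather than incur a penalty. Among the boxes at a position $t\ge1$, no arc then leads from an earlier arrival to a later one. These boxes form an acyclic set, so at most $L\eta n$ boxes are open at any time.

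Let $\varphi(z)=\E(X-z)_+$. This function is $(\Lambda/n)$-Lipschitz for $z\ge0$, and $V_m=V_{m-1}+\varphi(V_{m-1})$. When $m$ boxes are fresh and $\ell$ are open, define
\[
\Phi=(1+L\eta\Lambda)V_m+\ell\,\varphi(V_m)+\sum_{\text{offers $o$ held}}(v(o)-V_m)_+ .
\]
We claim that $\Phi$ is a supermartingale. Moving an open box along its path leaves $\Phi$ unchanged. Drawing a value replaces one term $\varphi(V_m)$ by $(X-V_m)_+$, which has the same expectation. Discarding an offer does not increase $\Phi$.

The remaining step is the inspection of a fresh box, at which time no offer is held. Put $\Delta=V_m-V_{m-1}=\varphi(V_{m-1})$. The change in $\Phi$ is
\[
-(1+L\eta\Lambda)\Delta+\varphi(V_{m-1})+\ell\big(\varphi(V_{m-1})-\varphi(V_m)\big)
\le-L\eta\Lambda\Delta+L\eta n\cdot\frac\Lambda n\Delta=0 .
\]

Any value the policy can take is at most $\Phi$, since $v(o)\le V_m+(v(o)-V_m)_+$. The initial value of $\Phi$ is $(1+L\eta\Lambda)V_n$, and the lemma follows.
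\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Use Lemma~\ref{lem:rare} with $\eps/2$. By Lemmas~\ref{lem:sim}, \ref{lem:yes} and~\ref{lem:no}, the resulting instance satisfies
\begin{align*}
\OPT&\ge(1-\eta)\Pi_n-\delta &&\text{in the \textsc{Yes} case,}\\
\OPT&\le(1+L\eta\Lambda)(\Gamma+\eps/2)\Pi_n+\delta &&\text{in the \textsc{No} case.}
\end{align*}
Here $\Pi_n\ge\mu$, and $\mu$ and $\Lambda$ depend only on $\eps$. For small enough constants $\eta$ and $\delta$, the ratio of the two bounds is less than $\Gamma+\eps$. Taking $L=4$ gives six stages, and taking $L=1$ gives three.
\end{proof}

\subsection{Policies and Negative Values}\label{sec:cor}

Payoffs in our instances have enormous variance. Hardness of finding a good policy therefore does not follow just by sampling that policy's payoff. Lemma~\ref{lem:sim}(a) supplies the missing step.

\begin{corollary}\label{cor:policy}
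Unless $\NP=\mathsf{RP}$, no polynomial-time policy, deterministic or randomized, guarantees $0.998\cdot\OPT$ with two stages or $(\Gamma+\eps)\OPT$ with six stages. Under UGC, six can be replaced by three.
\end{corollary}

\begin{proof}
Let $\A$ be such a policy. On instances with large $\OPT$ in either reduction, $\pay_{1/2}(\A^0)\ge\pay(\A)-\delta$. This exceeds the bound of Lemma~\ref{lem:two-no} or Lemma~\ref{lem:no} for the other case by a positive constant. Payoffs in both conflict games are polynomially bounded, so sampling $\A^0$ distinguishes the cases. Thus $\NP\subseteq\mathsf{BPP}$, which implies $\NP=\mathsf{RP}$.
\end{proof}

Obligatory stages are not needed if a box can turn out to be a liability. The proof is in Appendix~\ref{app}.

\begin{corollary}\label{cor:signed}
If leaf values may be negative, Theorems~\ref{thm:two} and~\ref{thm:tight} hold for instances in which every internal node is optional.
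\end{corollary}

\section{An Optimal Approximation Algorithm}\label{sec:alg}

In this section a box may be any explicitly given acyclic Markov chain. The reward $r(s)$ may be any rational number at each node where the box can be taken.

\begin{thm}\label{thm:alg}
For $n$ boxes with any number of stages, one can compute in deterministic polynomial time a policy with expected payoff at least $(\Gamma+\frac1{800n})\OPT$, together with its expected payoff.
\end{thm}

Let $f_s(z)$ be the optimal payoff from a single box at node $s$ when an outside option $z\ge0$ is available. Then
\begin{equation}\label{eq:local}
f_s(z)=\max\big\{z,\ r(s),\ \E[f_{s'}(z)]-c(s)\big\},
\end{equation}
where $s'$ is a random child of $s$ and unavailable actions are omitted. By induction, $f_s$ is convex and piecewise linear with slopes in $[0,1]$, and it equals $z$ for large $z$. Its right derivative is thus the distribution function of a random variable $W_s\ge0$, and $f_s(z)=\E\max\{W_s,z\}$. Let $W_i$ be the variable of the root of box $i$. All these variables are taken independent across boxes.

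\begin{lemma}[Whittle's bound \cite{Whi80,BS13,CCHS24}]\label{lem:whittle}
$\OPT\le\E\max_iW_i$.
\end{lemma}

\begin{proof}
When the boxes are at nodes $x_1,\dots,x_n$, let $\Psi=\E\max_iW_{x_i}$. Consider a box at node $s$, and let $T$ be the maximum of the variables of the other boxes, so that $\Psi=\E f_s(T)$. By \eqref{eq:local}, inspecting this box raises $\Psi$ by at most $c(s)$ in expectation. Taking it pays $r(s)\le f_s(0)\le\Psi$, and quitting pays $0\le\Psi$. So no policy earns more than the initial value of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The difference of any two terms in \eqref{eq:local} is monotone in $z$. Hence $f_s$ has at most three breakpoints besides those of its children, and the number of breakpoints in a box is linear in its number of nodes. Each linear piece is the payoff of a deterministic rule for that box, so its coefficients have polynomially many bits. We can therefore list the distribution of each $W_i$ in polynomial time.

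Number the boxes in the order given by Theorem~\ref{thm:Li}. Put $z_{n+1}=0$ and $z_i=\E\max\{W_i,z_{i+1}\}$. The policy treats the boxes in this order. On box $i$ it plays the optimal rule for the outside option $z_{i+1}$, and it moves to the next box whenever that rule chooses the outside option. By backward induction its expected payoff is $z_1$. This is also the optimal stopping value of $W_1,\dots,W_n$ in the same order. Theorem~\ref{thm:Li} and Lemma~\ref{lem:whittle} give $z_1\ge(\Gamma+\frac1{800n})\OPT$.
\end{proof}

This policy never returns to a box it has left. By Corollary~\ref{cor:policy}, returning to boxes cannot improve the worst-case constant of an efficient policy.

\section{Conclusion and Open Problems}

The PTAS for nonobligatory inspection stops at one stage, and with a fixed small number of stages the optimal ratio is the Hill--Kertz constant. For two stages we have only placed the ratio between $\Gamma$ and $0.998$. For three to five stages the tight bound relies on UGC.

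Our reduction uses exponentially large prizes and costs, written with polynomially many bits. It does not apply when all numbers are polynomially bounded. It also does not apply when all values are nonnegative and every stage is optional, because the agent could then take a box at its root and obtain all its lotteries for free. We leave the approximability of these two cases open.

\appendix
\section{Omitted Proofs from Section~\ref{sec:hard}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
By Theorem~\ref{thm:HK}, there are $n_0$ and a finitely supported $Y$ with $V_{n_0}(Y)<(\Gamma+\eps)\Pi_{n_0}(Y)$. Both sides are continuous in the values and probabilities of $Y$. After scaling and a small perturbation, we may assume that $\Prb[Y=0]>0$, that the positive values are rationals $1\ge v_1>\dots>v_K$, and that the numbers
\[
\lambda_k=n_0\ln\frac{\Prb[Y\le v_k]}{\Prb[Y<v_k]}
\]
are rational. Then $\Prb[Y<v_k]=\exp(-(\lambda_1+\dots+\lambda_k)/n_0)$.

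Let $n=bn_0$, and let $Y_b$ be the maximum of $b$ copies of $X$. As $b\to\infty$,
\[
\Prb[Y_b<v_k]=\Big(1-\frac{\lambda_1+\dots+\lambda_k}{n}\Big)^b\longrightarrow\Prb[Y<v_k].
\]
Hence $\Pi_n(X)=\Pi_{n_0}(Y_b)\to\Pi_{n_0}(Y)>0$ and $V_{n_0}(Y_b)\to V_{n_0}(Y)$. Repeated use of Jensen's inequality gives $V_{m+b}(X)\le\E\max\{Y_b,V_m(X)\}$ for every $m$. By induction, $V_n(X)\le V_{n_0}(Y_b)$. The lemma follows with $\mu=\Pi_{n_0}(Y)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signed}]
Take an instance $I$ from either reduction. Let $N$ be its number of nodes, and let $B'\ge1$ bound its largest value plus the sum of all its costs. For a small constant $\delta'>0$, put $\kappa=\delta'/(2B'N)$. At each obligatory node, add a transition of probability $\kappa$ to a new leaf of value $-B'/\kappa$, and multiply the other transition probabilities by $1-\kappa$. Then declare every internal node optional. The depth is unchanged, and the new numbers have polynomially many bits.

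The offers have no obligatory descendants, so their rewards are unchanged. At a formerly obligatory node the reward is at most $-B'+(1-\kappa)B'<0$. An optimal policy never takes a box at such a node or at a new leaf, since quitting is better. For policies that never do so, the payoff of every run lies in $[-B',B']$. The old and new instances can be coupled so that a run differs with probability at most $N\kappa$. Thus $\OPT$ changes by at most $2B'N\kappa=\delta'$. Both reductions have a constant margin, which absorbs this change when $\delta'$ is small enough.
\end{proof}

\end{document}
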